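# The Minimum Sum-Rate for Computing the Parity of Dependent Bits in a Collocated Network Cannot Be Approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiround function computation in collocated networks with dependent sources. For independent sources, Ma, Ishwar and Gupta gave a computable single-letter characterization of the rate region, and the dependent case has remained open. We show that it has no such solution, even an approximate one. No algorithm which is given the source distribution can estimate the minimum sum-rate within any constant factor. This holds when every node observes one bit and the sink wants their parity, and it holds for one round, for any fixed number of rounds, and for unlimited interaction. Every computable inner or outer bound is therefore orderwise loose. The proof turns nonlocal games into binary sources. Its main part is a converse which extracts an entangled strategy from an arbitrary interactive block code.

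## I. Introduction

The readings of nearby sensors are usually dependent, and a network which computes a function of them should exploit this dependence. A central aim of distributed source coding is a formula for the number of bits per sample that such a computation requires. Where exact formulas are out of reach, one asks for bounds which match within a constant factor, since these determine how the cost scales with the network. This paper shows that even the second aim is unattainable in collocated networks, where every message is heard by every node.

Giridhar and Kumar [1] studied these networks under a zero-error criterion. Ma, Ishwar and Gupta [2] treated them within block source coding. For independent sources they obtained the rate region for every function and every finite number of rounds, together with scaling laws for symmetric functions of bits. Ma and Ishwar [3] characterized the infinite-message limit and recorded the problem for dependent sources as open. Its one-round case contains the parity problem of Körner and Marton [4], in which linear codes outperform random binning.

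For two terminals without a separate sink, dependence is no obstacle. Single-letter characterizations appear in [5], [6]. Amortized communication equals information complexity [7], which is computable [8]. Braverman [9] asked for an extension of information complexity to more parties, and Braverman and Oshman [10] studied it in the broadcast model.

The closest negative results concern other models. Exact solvability of network coding is undecidable [11], [12], and uncomputability has recently been shown for the capacity of Gaussian networks [13]. We know of no earlier result which excludes constant-factor approximation of a source coding rate.

The model is described in Sec. II and the result is stated in Sec. III. In Sec. IV we build sources from the games of Bowen, Chapman and Vidick [14], whose theorem strengthens MIP\* = RE [15]. A perfect strategy gives a cheap one-round code, in which the sample indices label a basis of the Hilbert space. Sec. V gives the tools for the converse, namely the polynomial Freiman–Ruzsa theorem [16], [17] and a threshold property of Gaussian noise modulo a lattice. The converse itself is proved in Appendix A.

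## II. Multiround Computation with Dependent Sources

There are $m$ source nodes and a sink which has no source. Node $j$ observes $\mathbf X_j=(X_j(1),\ldots,X_j(n))\in\{0,1\}^n$. The tuples $(X_1(i),\ldots,X_m(i))$ are iid with a pmf $p_{X^m}$, given as a table of rational numbers. The sink wants $\mathbf Z$, where $Z(i)=\bigoplus_j X_j(i)$.

**Definition 1.** In an $r$-round code, the nodes broadcast in the order $1,\ldots,m$, repeated $r$ times. Each message lies in a fixed finite set and is a function of the sender's block and the earlier messages. The sink forms $\widehat{\mathbf Z}$ from the transcript $M$ of all messages. The sum-rate is the total number of message bits divided by $n$.

**Definition 2.** The minimum sum-rate $R_{sum,r}$ is the infimum of the sum-rates at which $\mathbb P(\widehat{\mathbf Z}\ne\mathbf Z)\to0$ is attainable as $n\to\infty$. We set $R_{sum,\infty}=\inf_rR_{sum,r}$.

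*Remarks:* (i) This is the model of [2] without the independence assumption. (ii) The scheme of [4] gives
$$H(Z)\le R_{sum,\infty}\le R_{sum,1}\le mH(Z).$$
So a factor of $m$ is always attainable, and $m$ must grow with the approximation factor that is to be excluded.

Rates and the binary entropy function $h(\cdot)$ are in bits. All other information quantities below are in nats.

## III. Inapproximability of the Minimum Sum-Rate

**Theorem 1.** There is an algorithm with the following properties. Its input is a Turing machine $\mathsf T$, an integer $K\ge1$, and a prime $q$ exceeding a computable threshold $q_0(\mathsf T,K)$. Its output is a rational pmf on some $\{0,1\}^m$ and a positive integer $\rho$.

(i) If $\mathsf T$ halts, then $R_{sum,1}\le\rho$ for all $K$ and $q$.

(ii) If $\mathsf T$ does not halt, then for every sufficiently large $K$ we have $R_{sum,\infty}\ge K\rho$ for all sufficiently large $q$.

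A function is *lower semicomputable* if an algorithm can list rational numbers whose supremum is its value. Every computable function has this property.

**Corollary 1.** There is no constant $C$ and no lower semicomputable function $\psi$ such that, for all $m$ and all rational $p_{X^m}$,
$$R_{sum,\infty}/C\ \le\ \psi(p_{X^m})\ \le\ C\,R_{sum,1}.$$
In particular, for each $r\in\{1,2,\ldots,\infty\}$, no algorithm approximates $R_{sum,r}$ within any constant factor.

*Proof:* By Theorem 1, $\mathsf T$ fails to halt if and only if $\psi>C\rho$ for some $K$ and $q$. This would make the non-halting machines recursively enumerable. ∎

*Remarks:* (i) A single-letter expression of the kind in [2], with Markov and functional constraints and computable cardinality bounds, is computable. No such expression is correct within a constant factor for dependent sources.

(ii) Every enumerable family of valid lower bounds on $R_{sum,\infty}$ is loose by an unbounded factor. This applies to cut-set bounds, to any computable notion of multiparty information complexity, and to the set of all bounds provable in a sound, recursively axiomatized theory.

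(iii) The code in part (i) is noninteractive. The proof of part (ii) uses only that the average per-sample error vanishes, and it allows the number of rounds to grow with $n$.

## IV. Binary Sources from Nonlocal Games

### A. Games and linear equations

A *projection game* $G$ is a bipartite multigraph with edge set $\mathcal E$. Its vertices are called questions, and each has a finite set of answers. Each edge $e=(u,u')$ carries a map $\pi_e$ from the answers of $u$ to the answers of $u'$. Two players receive the endpoints of a uniformly random edge, and they win if their answers satisfy $\pi_e(a)=b$. The *entangled value* $\omega^*(G)$ is the supremum of the winning probability over local measurements on finite-dimensional shared states.

Let $\mathcal V$ be the set of triples $v=(e,u,a)$, where $u$ is an endpoint of $e$ and $a$ is an answer of $u$. Following the reduction from label cover to lattice problems in [18], consider the equations
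$$\sum_a w_{e,u,a}=1,\qquad w_{e,u',b}=\sum_{a:\,\pi_e(a)=b}w_{e,u,a},\qquad w_{e,u,a}=w_{e',u,a}.$$
The first is imposed at both endpoints of every edge, the second on every edge $e=(u,u')$, and the third whenever $e$ and $e'$ share the endpoint $u$. Write this integer system as $Aw=c$, with rows indexed by $j$.

We use solutions in which each $w_v$ is a matrix. Throughout, $A$ and $c$ act on the indices $v$ and $j$, whereas these matrices act on the sample index.

**Lemma 1.** From $\mathsf T$ and $K$ one can compute a projection game $G$ and a power of two $B$, with $\log B=O_{\mathsf T}(K)$, such that the following hold.

(i) If $\mathsf T$ halts, there are real orthogonal projections $P_v$ of a common finite size with $\sum_vA_{jv}P_v=c_jI$ for all $j$. Each $BP_v$ is an integer matrix. For each $(e,u)$ and $i$, the $i$-th rows of the matrices $P_{e,u,a}$ are supported on a common set of at most $B$ columns.

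(ii) If $\mathsf T$ does not halt, then $\omega^*(G)\le e^{-c_{\mathsf T}K}$ for some $c_{\mathsf T}>0$.

Conversely, any approximate solution of small rank and norm gives a strategy.

**Lemma 2.** There is an absolute constant $c_0>0$ such that, for every projection game $G$ and $k\ge1$, some $\eta>0$ has the following property. Let $T_v$ be real $n\times n$ matrices and $\Pi$ an orthogonal projection of rank at least $n/2$. If
$$\sum_v\operatorname{rank}T_v\le k|\mathcal E|n,\qquad \sum_v\|T_v\|_F^2\le k|\mathcal E|n,\qquad \sum_j\Big\|\sum_vA_{jv}T_v-c_j\Pi\Big\|_F^2\le\eta n,$$
then $\omega^*(G)\ge c_0k^{-11}$.

These lemmas are proved in Appendices B and C.

### B. The source distribution

Take $G$ and $B$ from Lemma 1, let $q>q_0:=10B|\mathcal V|$ be prime, and set
$$\beta=\lceil\log_2(2B^2+1)\rceil,\qquad \epsilon=(4000K)^{-2},\qquad \ell=\frac q{2\pi B},\qquad \sigma^2=\frac{\epsilon^2\ell^2}{|\mathcal E|}.$$

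We first define an *ideal law*. Let $\Theta=(\Theta_j)$ have independent uniform entries in $\mathbb F_q$. Independently, let $N=(N_v)$ have independent integer entries with $\mathbb P(N_v=\nu)\propto e^{-\nu^2/2\sigma^2}$. By Poisson summation, $\mathbb EN_v^2\le\sigma^2$. Put
$$Y=A^T\Theta+N\bmod q,\qquad \phi=\frac{2\pi B}{q}\,c^T\Theta,\qquad Z=\mathbf 1\{\cos\phi<0\}.$$
The angle $\phi$ is uniform on the multiples of $2\pi/q$ modulo $2\pi$.

The pmf $p$ of $(Y,Z)$ is positive and computable to any precision. Compute a rational function $\tilde p$ with $e^{-1/q}\le\tilde p/p\le1$, and set
$$L=q^4,\qquad D=2^Lq^4\left\lceil\frac{\max\tilde p}{\min\tilde p}\right\rceil,\qquad \rho=4D|\mathcal E|\beta,\qquad m'=1000K\rho .$$

The source consists of *helper bits* $X_{v,d}$, for $v\in\mathcal V$ and $1\le d\le D$, and *share bits* $X^*_1,\ldots,X^*_{m'}$. Their joint pmf is proportional to
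$$\tilde p\Big(\big(\textstyle\sum_dx_{v,d}\bmod q\big)_{v},\ \bigoplus_ix^*_i\Big).\tag{1}$$
Each share bit is observed by one node and each helper bit by two nodes. The parity of all $m=2D|\mathcal V|+m'$ observations is thus the parity of the shares.

Identify $(Y,Z)$ with the two arguments in (1), and adjoin $(\Theta,N)$ using its ideal conditional law given $(Y,Z)$. Call $\Omega=(\Theta,N,X)$ the *state*, where $X$ lists the helper bits. Define the pmf
$$\mu(\theta,\nu,x)\ \propto\ e^{-\|\nu\|^2/2\sigma^2}\;\mathbf 1\Big\{\textstyle\sum_dx_{v,d}\equiv(A^T\theta+\nu)_v \pmod q\ \text{ for all }v\Big\}.\tag{2}$$
The construction has three properties.

* **(P1)** The law of $\Omega$ is pointwise within a factor $e^{\pm1/q}$ of $\mu$.
* **(P2)** The law of $(\Theta,N)$ is pointwise within a factor $e^{\pm2/q}$ of the ideal law.
* **(P3)** Any $m'-1$ of the shares are independent of $\Omega$.

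Properties (P1) and (P3) are immediate from (1). Property (P2) follows from (P1), because a sum of $D$ fair bits takes each residue modulo $q$ with probability within $\cos^D(\pi/q)$ of $1/q$.

### C. Achievability

*Proof of Theorem 1(i):* Let the projections of Lemma 1 have size $n_0$, and divide the samples into sub-blocks of length $n_0$. In each sub-block, one node observing $\mathbf X_{v,d}$ sends $BP_v\mathbf X_{v,d}$. This integer vector has entries of magnitude at most $B^2$ and is determined by $\operatorname{rank}P_v$ of them. Since $\sum_v\operatorname{rank}P_v=2|\mathcal E|n_0$, these messages have sum-rate at most $\rho/2$.

The sink adds them modulo $q$ and obtains
$$\sum_vBP_v\mathbf Y_v=B\,c^T\boldsymbol\Theta+\sum_vBP_v\mathbf N_v .$$
It therefore knows $\phi(i)+\alpha(i)$ modulo $2\pi$, where $\boldsymbol\alpha=\ell^{-1}\sum_vP_v\mathbf N_v$. It guesses $Z(i)$ from the sign of the cosine of this angle.

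Under the ideal law, $\alpha(i)$ is independent of $\phi(i)$, and
$$\mathbb E\,\alpha(i)^2\le\frac{\sigma^2}{\ell^2}\sum_v(P_v)_{ii}=2\epsilon^2 .$$
The guess is then wrong with probability at most $\mathbb E|\alpha(i)|/\pi\le\epsilon/2$. This event involves at most $2|\mathcal E|B$ samples, so by (P2) its true probability is at most $\epsilon$.

The error patterns of the sub-blocks are iid, with entropy at most $h(\epsilon)$ per sample. As in [4], all share nodes apply one binary linear map, of rate slightly above $h(\epsilon)$, to their entire blocks. The sink adds the results, subtracts the image of its guess, and decodes the error pattern with vanishing error probability. The additional sum-rate approaches $m'h(\epsilon)\le2m'\sqrt\epsilon=\rho/2$. ∎

## V. What the Sink Cannot Learn

The converse must allow nonlinear and interactive codes. Its first step shows that, given the transcript, a suitable partial sum of the blocks $\mathbf X_{v,d}$ is nearly uniform on a coset of a large subspace of $\mathbb F_q^n$.

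The principle that many additive shares force linear messages comes from work on linear sketches [19], [20]. Here the number of shares is fixed while $n\to\infty$, and we use the following consequence of [16], [17].

**Lemma 3.** Let $S,\bar S$ be random variables in $\mathbb F_q^n$, let $W=S+\bar S$, and let
$$\Delta(S,\bar S)=3I(S;\bar S)+2H(W)-H(S)-H(\bar S).$$
Then $\Delta\ge0$, and there is a subspace $V$, determined by $W$, such that each of
$$I(S;W),\qquad H(S\bmod V\mid W),\qquad \mathbb E\ln|V|-H(S\mid S\bmod V,\,W)$$
is $O(q^3\Delta)$, with an absolute implied constant.

*Proof:* We have $I(S;W)+I(\bar S;W)=\Delta-I(S;\bar S)$. This gives $\Delta\ge0$ and the first bound.

Let $d[S;\bar S]$ be the Ruzsa distance, that is, $H(S-\bar S)-\frac12H(S)-\frac12H(\bar S)$ evaluated on independent copies. The entropic Balog–Szemerédi–Gowers lemma [16, Lemma A.2] states that $d[(S|W=w);(\bar S|W=w)]$ has average at most $\Delta$. By [17, Theorem 1.3], for any two variables in $\mathbb F_q^n$ at distance $d$, there is a subspace $V$ whose uniform law is at distance $O(q^3d)$ from both. Apply this for each $w$. The remaining two bounds follow because twice the distance from $S$ to the uniform law on $V$ is the sum of the nonnegative quantities $H(S\bmod V)$ and $\ln|V|-H(S\mid S\bmod V)$. ∎

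Lemma 2 needs real subspaces, and the noise $N$ supplies them. The next lemma says that, after Gaussian smoothing, $b$ linear measurements modulo $q$ are sensitive to only about $8b$ real directions. It is related in spirit to the reverse Minkowski theorem [21].

**Lemma 4.** Let $\Lambda\subseteq\mathbb Z^n$ be a lattice of index $q^b$, and let $\xi\sim\mathcal N(0,q^{3/2}I)$. There is a subspace $E\subseteq\mathbb R^n$ with $\dim E\le8b+8n/\ln q$ such that every centered Gaussian vector $g$ in $E^\perp$, independent of $\xi$, satisfies
$$I(g;\ g+\xi\bmod\Lambda)\le\tfrac12q^{-5/2}\,\mathbb E\|g\|^2 .$$

The proof is in Appendix D.

The converse in Appendix A combines these lemmas as follows. If the game has small value, Lemma 2 yields many directions in which the angles $\phi(i)$ can be moved, at a small cost in the noise, without the helpers noticing. If the sink knows the signs of their cosines, such a move increases the conditional entropy of the state. But the posterior law already comes close to minimizing relative entropy among the laws consistent with the helpers' messages. This is a contradiction.

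## VI. Concluding Remarks

The single-letter theory of collocated networks does not extend to general dependent sources, even at the level of constant factors and even for the parity of bits. The obstruction is that a block code can use its time axis to carry a finite-dimensional operator solution of unbounded size.

Our networks are very large, and the result does not decide whether the two-node binary Körner–Marton problem has a formula. It also remains to find the best computable approximation factor as a function of $m$, which is unbounded and at most $m$.

## Appendix A. Converse Proof of Theorem 1

Suppose that $\mathsf T$ does not halt. Let
$$k=\max\{13000K\beta,\ 2000/\epsilon^2\}.$$
This is polynomially bounded in $K$, so Lemma 1(ii) gives $\omega^*(G)<c_0k^{-11}$ for all large $K$. Fix such a $K$.

Suppose that $R_{sum,\infty}<K\rho$ for infinitely many $q$. For each of them take a code with sum-rate at most $K\rho$ and error probability at most $1/q$. Asymptotic notation refers to $q\to\infty$. Implied constants may depend on $\mathsf T$ and $K$, but not on the code or its block-length $n$. In this appendix $\Theta,N,X,Z,\Omega$ denote entire blocks.

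Merge each pair of helper nodes that have the same source. Some share node sends at most $10^{-3}n$ bits. By (P3), we can fix the blocks of all other share nodes without changing the law of $\Omega$ or increasing the error probability. The remaining share node then observes $Z$, up to a constant, and $M$ is a function of $(X,Z)$.

### 1. A nearly uniform partial sum

For a family of variables, let $\mathrm{TC}$ be the sum of their entropies minus their joint entropy. A broadcast cannot increase the $\mathrm{TC}$ of the nodes' blocks conditioned on the transcript. Indeed, it lowers the sender's entropy and the joint entropy by the same amount, and it raises no other entropy.

By (1), the entropy of $(X,Z)$ falls short of its maximum by at most
$$\delta:=n\ln\frac{\max\tilde p}{\min\tilde p}\le\frac{nD}{2^Lq^4}.$$
Consequently
$$\mathrm{TC}(X\mid M)\le\delta,\qquad \sum_{v,d}\big(n\ln2-H(X_{v,d}\mid M)\big)\le\delta+K\rho n\ln2.\tag{3}$$

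Divide $\{1,\ldots,D\}$ into intervals of length $2^L$, and subdivide these dyadically. For an interval $\mathcal I$ put $S_{v,\mathcal I}=\sum_{d\in\mathcal I}X_{v,d}\in\mathbb F_q^n$. Let $s_l$ be the average of $\sum_vH(S_{v,\mathcal I}\mid M)$ over the intervals of length $2^l$. Since $0\le s_l\le|\mathcal V|n\ln q$, some $l<L$ has $s_{l+1}-s_l=O(nq^{-4}\ln q)$.

The values of $\mathrm{TC}$ for disjoint subfamilies sum to at most the value for the whole family. Hence (3) and Markov's inequality, applied three times with factor 4, give an interval $\mathcal I$ of length $2^l$, with sibling $\bar{\mathcal I}$, such that
$$\mathrm{TC}\big((X_{v,d})_{v\in\mathcal V,\,d\in\mathcal I\cup\bar{\mathcal I}}\mid M\big)=O(nq^{-4}),\tag{4}$$
$$\sum_v\Delta(S_{v,\mathcal I},S_{v,\bar{\mathcal I}}\mid M)=O(nq^{-4}\ln q),\tag{5}$$
$$\frac1{|\mathcal I|}\sum_{d\in\mathcal I}\sum_v\big(n\ln2-H(X_{v,d}\mid M)\big)\le(16K\beta|\mathcal E|\ln2+o(1))n.\tag{6}$$

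Write $S_v=S_{v,\mathcal I}$ and $S=(S_v)$. Given $\Omega$, draw variables $W_v$ independently, each from the conditional law of $S_v+S_{v,\bar{\mathcal I}}$ given $(S_v,M)$. Let $W=(W_v)$. Applying Lemma 3 for each value of $M$ gives subspaces $V_v$ determined by $(M,W_v)$. By (5), all three quantities in that lemma are $o(n)$ on average.

Let $V=\bigoplus_vV_v$. The conditional independence of the $W_v$ gives $I(S;W\mid M)\le\sum_vI(S_v;W_v\mid M)$. With (4), this yields
$$H(S\mid M,W)\ge\sum_vH(S_v\mid M,W_v)-o(n)\ge\mathbb E\ln|V|-o(n).$$
Since $H(S\bmod V\mid M,W)=o(n)$, we obtain
$$\mathbb E\ln|V|-H(S\mid S\bmod V,\,M,W)=o(n).\tag{7}$$

We next bound the codimensions. Fix $d\in\mathcal I$, and let $X_v^-$ denote the other blocks $X_{v,d'}$ with $d'\in\mathcal I$. A coset of $V_v$ contains at most $2^{\dim V_v}$ binary vectors. Hence
$$H(X_{v,d}\mid X_v^-,M,W_v)\le H(S_v\bmod V_v\mid M,W_v)+\ln2\cdot\mathbb E\dim V_v .$$
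By (4) and $I(S_v;W_v\mid M)=o(n)$, the left side is at least $H(X_{v,d}\mid M)-o(n)$. Now (6) gives
$$\mathbb E\sum_v\operatorname{codim}V_v\le(16K\beta|\mathcal E|+o(1))n.\tag{8}$$

### 2. Directions in which the angles can move

Let $\Lambda_v$ be the preimage of $V_v$ in $\mathbb Z^n$, and take $E_v$ from Lemma 4. By (8),
$$\mathbb E\sum_v\dim E_v\le(128K\beta|\mathcal E|+o(1))n.$$
Thus $\sum_v\dim E_v\le k|\mathcal E|n$ with probability at least $0.99$.

Let $P_E$ be the orthogonal projection onto $\bigoplus_vE_v$. Define a positive definite $n\times n$ matrix $Q$ by
$$\tau^TQ\tau=\min\big\{\|P_EA^T\zeta\|^2+q^{-1/4}\|\zeta\|^2:\ \zeta=(\zeta_j),\ \zeta_j\in\mathbb R^n,\ c^T\zeta=\tau\big\}.$$
The minimizer $\zeta(\tau)$ and the vector $w(\tau)=P_EA^T\zeta(\tau)$ are linear in $\tau$. The Lagrange conditions are
$$\sum_vA_{jv}w_v(\tau)+q^{-1/4}\zeta_j(\tau)=c_jQ\tau\quad\text{for all }j.\tag{9}$$

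Let $\Pi$ be the spectral projection of $Q$ for eigenvalues above $1/(k|\mathcal E|)$. Consider the matrices $T_v=w_vQ^{-1}\Pi$. They have rank at most $\dim E_v$, and
$$\sum_v\|T_v\|_F^2+q^{-1/4}\sum_j\|\zeta_jQ^{-1}\Pi\|_F^2=\operatorname{tr}(Q^{-1}\Pi)\le k|\mathcal E|n .$$
By (9), their squared residual in Lemma 2 is $O(q^{-1/4}n)$. Since $\omega^*(G)<c_0k^{-11}$, that lemma forces $\operatorname{rank}\Pi<n/2$ whenever $\sum_v\dim E_v\le k|\mathcal E|n$ and $q$ is large. Therefore
$$\mathbb E\operatorname{tr}(I-\Pi)\ge0.495\,n.\tag{10}$$

Given $(M,W)$, draw $\tau\sim\mathcal N(0,I-\Pi)$ and $\xi_v\sim\mathcal N(0,q^{3/2}I)$, independently of each other and of $\Omega$. With coordinatewise rounding, define
$$g=\ell(I-P_E)A^T\zeta(\tau),\qquad \Gamma=\lfloor g+\xi\rfloor,\qquad \partial\Theta=\lfloor\ell\zeta(\tau)\rfloor,\qquad \partial N=\Gamma-A^T\partial\Theta .$$
Adding $(\partial\Theta,\partial N)$ to $(\Theta,N)$ adds $\Gamma$ to $Y$ and adds $\tau_i+O(1/q)$ to $\phi(i)$. The definition of $\Pi$ gives
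$$\mathbb E\|w(\tau)\|^2\le\frac n{k|\mathcal E|},\qquad \mathbb E\|g\|^2=O(q^{9/4}n),\qquad \mathbb E\|\partial N+\ell w(\tau)\|^2=O(q^{3/2}n).\tag{11}$$

Let $X_{\mathcal I}$ be the helper blocks with $d\in\mathcal I$, and $X_{\mathcal I^c}$ the others. Define
$$U=S+\Gamma\bmod q,\qquad \Xi=(\Theta+\partial\Theta,\ N+\partial N,\ X_{\mathcal I^c}).$$
By the constraint in (2), $U$ is a function of $\Xi$. We show that $U$ reveals almost nothing about $\tau$, whereas $\Xi$ reveals a linear amount.

Split $U$ into its coset modulo $V$ and its position in that coset. Since $S$ is independent of $(\tau,\xi)$ given $(M,W)$,
$$I(\tau;U\mid M,W)\le I(\tau;\Gamma\bmod V\mid M,W)+\mathbb E\ln|V|-H(S\mid S\bmod V,M,W).$$
Now $\Gamma_v\bmod V_v$ is a function of $g_v+\xi_v\bmod\Lambda_v$, the $\xi_v$ are independent, and $g_v\in E_v^\perp$. By Lemma 4 and (11), the first term on the right is $O(q^{-1/4}n)$. With (7),
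$$I(\tau;U\mid M,W)=o(n).\tag{12}$$

We shall twice use the following fact. If $\tau$ is standard Gaussian on a subspace, then every random variable $O$ satisfies
$$\mathbb E\big\|\mathbb E[\tau\mid O]\big\|^2\le2I(\tau;O).\tag{13}$$
It holds because a law with mean $a$ has relative entropy at least $\|a\|^2/2$ from the standard Gaussian.

Let $\tilde\phi(i)$ be the shifted angles, which are determined by $\Xi$, and let $\gamma_i=(I-\Pi)_{ii}\in[0,1]$. Gaussian integration by parts gives
$$\mathbb E[\tau_i\sin(\phi(i)+\tau_i)\mid\Omega,W]=\gamma_ie^{-\gamma_i/2}\cos\phi(i).$$
Since $(-1)^{\widehat Z(i)}$ is the sign of $\cos\phi(i)$ with probability $1-o(1)$,
$$\begin{aligned}\mathbb E\sum_i\tau_i(-1)^{\widehat Z(i)}\sin\tilde\phi(i)&\ge e^{-1/2}\,\mathbb E\sum_i\gamma_i|\cos\phi(i)|-o(n)\\&\overset{(a)}\ge e^{-1/2}\Big(0.495+\frac2\pi-1\Big)n-o(n)\ \ge\ 0.079\,n .\end{aligned}$$
Step (a) uses $xy\ge x+y-1$ on $[0,1]^2$, together with (10) and (P2). The coefficient of $\tau_i$ on the left is a function of $(\Xi,M)$ of magnitude at most one. The Cauchy–Schwarz inequality and (13) therefore give
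$$I(\tau;\Xi\mid M,W)\ge0.003\,n.\tag{14}$$

### 3. A competing state

Let $\Phi=(\tau,\xi)$. Draw $(\Phi',X'_{\mathcal I})$ from the conditional law of $(\Phi,X_{\mathcal I})$ given $(M,W,U)$, conditionally independently of all other variables. Let $\tau',\Gamma',\partial\Theta',\partial N'$ be computed from $\Phi'$, and put
$$\Omega'=\big(\Theta+\partial\Theta-\partial\Theta',\ \ N',\ \ (X'_{\mathcal I},X_{\mathcal I^c})\big),\qquad N'=N+\partial N-\partial N'.$$
The new partial sums satisfy $S'+\Gamma'=U=S+\Gamma$, so $\Omega'$ obeys the constraint in (2). Also, $(M,W,X'_{\mathcal I})$ has the same law as $(M,W,X_{\mathcal I})$.

*Entropy:* In the next two chains everything is conditioned on $(M,W)$. Given $\Phi$, the state $\Omega$ is equivalent to $(\Xi,X_{\mathcal I})$. Hence
$$\begin{aligned}H(\Omega)=H(\Xi,X_{\mathcal I}\mid\Phi)&\le H(\Xi)-I(\Phi;\Xi)+H(X_{\mathcal I}\mid U,\Phi),\\ H(\Omega')\ge H(\Xi,X'_{\mathcal I}\mid\Phi')&\overset{(b)}=H(\Xi)-I(\Phi;U)+H(X_{\mathcal I}\mid U,\Phi).\end{aligned}$$
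Step (b) uses the Markov chain $\Xi-U-(\Phi',X'_{\mathcal I})$ and the fact that $U$ is a function of $\Xi$. The difference of the two entropies is thus at least
$$I(\Phi;\Xi\mid U)\ge I(\tau;\Xi)-I(\tau;U).$$
The conditioning on $W$ can be removed, because
$$I(\Omega';W\mid M)\ge I(S';W\mid M)=I(S;W\mid M)=I(\Omega;W\mid M).$$
By (12) and (14),
$$H(\Omega'\mid M)-H(\Omega\mid M)\ge0.003\,n-o(n).\tag{15}$$

*Noise energy:* By (P2), $\mathbb E\|N\|^2=O(q^2n)$. By (11), $N'=N-\ell w(\tau)+\ell w(\tau')$ up to a term of mean square $o(q^2n)$.

We have $\mathbb E\langle N,w(\tau)\rangle=0$. Moreover, $\mathbb E\langle N,w(\tau')\rangle=\mathbb E\langle N,w(\bar\tau)\rangle$, where $\bar\tau=\mathbb E[\tau\mid M,W,U]$. The vector $\bar\tau$ lies in the range of $I-\Pi$, so $\|w(\bar\tau)\|\le\|\bar\tau\|$. By (12) and (13), $\mathbb E\|\bar\tau\|^2=o(n)$. The cross terms in $\mathbb E\|N'\|^2$ are therefore $o(q^2n)$. Since $\sigma$ is a constant multiple of $q$,
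$$\frac{\mathbb E\|N'\|^2-\mathbb E\|N\|^2}{2\sigma^2}\le\frac{4\ell^2n}{2\sigma^2k|\mathcal E|}+o(n)\le0.001\,n+o(n).\tag{16}$$

Let $\mathcal D$ and $\mathcal D'$ be the relative entropies from $\mu^{\otimes n}$ of the conditional laws of $\Omega$ and $\Omega'$ given $M$, averaged over $M$. By (2), (15) and (16),
$$\mathcal D-\mathcal D'\ge0.002\,n-o(n).\tag{17}$$

### 4. The contradiction

For a transcript $\mathsf m$ of positive probability, let $\mathcal A_{\mathsf m}$ be the set of states in which every helper's block is consistent with that helper's messages in $\mathsf m$. This is a separate condition on each helper block, so $\Omega'\in\mathcal A_M$ almost surely. Hence
$$\mathcal D'\ge-\mathbb E\ln\mu^{\otimes n}(\mathcal A_M).$$
On the other hand, $M$ is a function of $\Omega$, so (P1) gives $\mathcal D\le H(M)+n/q$.

The helper blocks and the messages of the one remaining share node determine the transcript. Each state therefore lies in at most $2^{0.001n}$ of the sets $\mathcal A_{\mathsf m}$. Jensen's inequality now gives
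$$\mathcal D-\mathcal D'\le\frac nq+\ln\sum_{\mathsf m}\mu^{\otimes n}(\mathcal A_{\mathsf m})\le0.001\,n+o(n).$$
This contradicts (17) for large $q$ and proves Theorem 1(ii). ∎

## Appendix B. Proof of Lemma 1

A *synchronous strategy* assigns a finite-dimensional projective measurement $(P_{u,a})_a$ to each question $u$. It answers $(u,u')$ by $(a,b)$ with probability equal to the normalized trace of $P_{u,a}P_{u',b}$. We use three known results.

**Fact 1** ([14, Theorem 1.1]). From $\mathsf T$ one can compute a finite synchronous game, whose answers are bit strings, with the following properties. If $\mathsf T$ does not halt, every synchronous strategy wins with probability at most $1/2$. If $\mathsf T$ halts, there is a perfect synchronous strategy in which each measurement consists of the joint eigenprojections of commuting signed permutation involutions, one for each answer bit. In this strategy the measurements of questions asked together commute.

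**Fact 2** ([22], [23]). Suppose that a limit of finite-dimensional quantum correlations always gives equal answers to equal questions. Then it is a limit of convex combinations of correlations of synchronous strategies.

**Fact 3** ([24, Theorem 1]). If a projection game has entangled value less than one, then the entangled value of its $K$-fold parallel repetition is at most $e^{-cK}$ for some $c>0$.

We apply the standard oracularization to the game of Fact 1, obtaining a projection game $G_1$. Its left questions are the pairs $(u,u')$ asked with positive probability, and their answers are the accepted pairs $(a,b)$. Each is joined to the right questions $u$ and $u'$ by the two coordinate maps. (If some pair has no accepted answer, then $\mathsf T$ does not halt, and we let $G_1$ be any fixed projection game of value less than one.) Let $G$ be the $K$-fold repetition of $G_1$, and let $B=4^{lK}$, where $l$ bounds the answer lengths.

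*Part (i):* Use $P_{u,a}$ on the right and $P_{u,a}P_{u',b}$ on the left. These products are projections, and they vanish on rejected pairs because their traces do. So they satisfy the equations of $G_1$. The projections of one question are signed averages of one list of $2^{l'}$ signed permutation matrices, with $l'\le2l$. Their $K$-fold tensor products have all the required properties.

*Part (ii):* By Fact 3 it suffices to show $\omega^*(G_1)<1$. Suppose that a sequence of strategies has value tending to one.

By the Schmidt decomposition, and after transposing one player's operators, the probabilities of a strategy have the form $\langle F,F'\rangle=\operatorname{tr}(F\varrho^{1/2}F'\varrho^{1/2})$ for a density matrix $\varrho$. This is a semi-inner product on Hermitian matrices, and it is nonnegative on positive semidefinite pairs. Every measurement satisfies $\sum_a\langle F_a,F_a\rangle\le1$.

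Fix a left question $(u,u')$. Let $F^1_a$ and $F^2_b$ be the two marginals of its measurement, and let $F'_{u,a}$ denote the right measurements. Since $\sum_a\langle F^1_a,F'_{u,a}\rangle\to1$, we have
$$\|F^1_a-F'_{u,a}\|\to0,\qquad \sum_a\langle F^1_a,F^1_a\rangle\to1,$$
in the associated seminorm, and likewise for $F^2_b$.

If $(a,b)$ is rejected, then $F^2_b\preceq I-F^1_a$. Thus $\langle F^1_a,F^2_b\rangle\to0$, and so $\langle F'_{u,a},F'_{u',b}\rangle\to0$. A limit point of the quantum correlations $\langle F'_{u,a},F'_{u',b}\rangle$ therefore wins the original game with certainty and gives equal answers to equal questions. This contradicts Facts 1 and 2. ∎

## Appendix C. Proof of Lemma 2

For each question $u$, choose the incident edge $e$ which minimizes
$$\sum_a\big(\operatorname{rank}T_{e,u,a}+\|T_{e,u,a}\|_F^2\big),$$
and use its matrices $T_{u,a}$ on all edges at $u$. The equations then hold up to Frobenius error $O_G(\sqrt{\eta n})$. Put $\kappa=32k$. For at least half of the edges, the displayed sums at the two endpoints total at most $\kappa n/8$. Call these edges good.

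Let $P_{u,a}$ project onto the range of $T_{u,a}$. Let $L_u=4096\kappa^6$ for left questions and $L_u=\kappa$ for right questions. Let $C_u$ be the spectral projection of $\sum_aP_{u,a}$ for eigenvalues at most $L_u$. The positive semidefinite matrices $C_uP_{u,a}C_u/L_u$ sum to at most $I$. Complete them to a measurement, and let the players share a maximally entangled state.

Fix a good edge with map $\pi$. Write $T_a,P_a,C$ for its left endpoint and $T'_b,P'_b,C'$ for its right endpoint. The winning probability on this edge is at least
$$\frac1{4096\kappa^7n}\sum_a\|P'_{\pi(a)}C'CP_a\|_F^2.\tag{18}$$

Let $R$ be the spectral projection of $\sum_bT_b'^TT'_b$ for eigenvalues at most $\kappa$. The trace bounds give
$$\operatorname{rank}(I-R)\le\frac n8,\qquad \operatorname{rank}(I-C')\le\frac n8,\qquad \operatorname{rank}(I-C)\le\frac{\kappa n}{4096\kappa^6}.$$
Put $U_b=T'_bR$ and $\Sigma=\sum_bU_bU_b^T$. Then $\|U_b\|^2\le\kappa$ and $\Sigma\preceq\kappa\sum_bP'_b$. Hence $\operatorname{tr}\Sigma\le\kappa n$ and $\|C'\Sigma C'\|\le\kappa^2$.

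Below, $\approx$ means equality up to $O_{G,k}(\sqrt\eta\,n)$. The Cauchy–Schwarz inequality and the rank bound give
$$\frac n4\le\operatorname{tr}(C'\Pi R)\approx\sum_b\operatorname{tr}(C'U_b)\le\sum_b\sqrt{\operatorname{rank}U_b}\;\|C'U_b\|_F\le\sqrt{\kappa n\operatorname{tr}(C'\Sigma)} .$$
Also,
$$|\operatorname{tr}(C'(I-C)\Sigma)|\le\|I-C\|_F\,\|\Sigma^{1/2}\|_F\,\|\Sigma^{1/2}C'\|\le\frac n{64\kappa}.$$
Thus $\operatorname{tr}(C'C\Sigma)\ge3n/(64\kappa)-O_{G,k}(\sqrt\eta\,n)$. On the other hand,
$$\operatorname{tr}(C'C\Sigma)\approx\sum_a\operatorname{tr}\big(P'_{\pi(a)}C'CP_a\cdot T_aRU_{\pi(a)}^T\big)\le\kappa\sqrt n\,\Big(\sum_a\|P'_{\pi(a)}C'CP_a\|_F^2\Big)^{1/2}.$$
For small $\eta$, the sum in (18) is therefore at least $n/(1024\kappa^4)$. Averaging over the edges gives $\omega^*(G)\ge2^{-23}\kappa^{-11}$. ∎

## Appendix D. Proof of Lemma 4

Let $\xi_t\sim\mathcal N(0,tI)$, and let $p_t$ be the density of $\xi_t\bmod\Lambda$, viewed as a smooth positive periodic function. Its Fisher information matrix is
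$$J(t)=\mathbb E\big[\nabla\ln p_t\,(\nabla\ln p_t)^T\big]=-\mathbb E\,\nabla^2\ln p_t ,$$
where the functions are evaluated at $\xi_t$. Since $\nabla\ln p_t(\xi_t)=-t^{-1}\mathbb E[\xi_t\mid\xi_t\bmod\Lambda]$, the matrix $\hat J(t)=tJ(t)$ satisfies $0\preceq\hat J\preceq I$.

*A differential inequality:* Fix $u\in\mathbb R^n$ and let $F=u^T\nabla\ln p_t$. The heat equation gives $\partial_tF=\frac12\operatorname{div}\nabla F+\nabla\ln p_t\cdot\nabla F$. Integration by parts on the torus then gives
$$\frac d{dt}\,u^TJu=-\mathbb E\|\nabla F\|^2.$$
Expand the mean-zero function $F(\xi_t)$ into Hermite components $F_l$ of degree $l\ge1$, a device familiar from Fisher information proofs of the central limit theorem [25]. Since $\mathbb EF_1^2=t\|\mathbb E\nabla F\|^2=t\|Ju\|^2$,
$$t\,\mathbb E\|\nabla F\|^2=\sum_ll\,\mathbb EF_l^2\ \ge\ 2u^TJu-t\|Ju\|^2 .$$
Combining the last two displays,
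$$t\,\frac{d\hat J}{dt}\preceq\hat J^2-\hat J .$$
In particular $\hat J$ is nonincreasing. Each ordered eigenvalue $\lambda(t)$ is locally Lipschitz and satisfies $t\lambda'\le\lambda^2-\lambda$ almost everywhere. So $t\lambda/(1-\lambda)$ is nonincreasing once $\lambda<1$, and
$$\lambda(q^{1/2})\le\tfrac12\quad\Longrightarrow\quad\lambda(q^{3/2})\le1/q.\tag{19}$$

*Counting large eigenvalues:* By de Bruijn's identity, the differential entropy of $p_t$ has derivative $\frac12\operatorname{tr}J(t)$. This entropy never exceeds $b\ln q$, the logarithm of the volume of the torus. At $t=1$ it is at least $-n$, because $\Lambda\subseteq\mathbb Z^n$ implies $p_1\le e^n$. Hence
$$\tfrac14\ln q\cdot\operatorname{tr}\hat J(q^{1/2})\le\int_1^{\sqrt q}\frac{\operatorname{tr}\hat J(t)}{2t}\,dt\le b\ln q+n .$$
At most $8b+8n/\ln q$ eigenvalues of $\hat J(q^{1/2})$ therefore exceed $1/2$. By (19), at most that many eigenvalues of $J(q^{3/2})$ exceed $q^{-5/2}$. Let $E$ be the span of their eigenvectors.

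*The information bound:* Adding an independent variable cannot increase a Fisher information matrix. De Bruijn's identity along the path $\xi+\sqrt s\,g$, $0\le s\le1$, thus gives
$$I(g;\ g+\xi\bmod\Lambda)\le\tfrac12\operatorname{tr}\big(\operatorname{Cov}(g)\,J(q^{3/2})\big)\le\tfrac12q^{-5/2}\,\mathbb E\|g\|^2 .\qquad∎$$
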